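# A short proof that biharmonic hypersurfaces with constant scalar curvature have constant mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Fu proved that a biharmonic hypersurface with constant scalar curvature in a five-dimensional space form has constant mean curvature. We give a short, self-contained proof in which one monotone quantity replaces the polynomial elimination of earlier proofs. The proof works unchanged in every dimension and for every sign of the ambient curvature. It needs neither completeness nor any restriction on the principal curvatures.

## 1. Introduction

Let $M^n$ be a smooth hypersurface in a space form $N^{n+1}(c)$ of sectional curvature $c$. Let $A$ be the shape operator for a local unit normal, let $H=\frac1n\operatorname{tr}A$, and let $\Delta=\operatorname{div}\nabla$. By the standard characterization (see [8] or [1, Theorem 2.1]), $M$ is biharmonic if and only if

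$$
\Delta H=(|A|^2-nc)H,\qquad A\nabla H=-\tfrac n2H\,\nabla H. \tag{1}
$$

**Theorem.** *Let $n\ge2$ and $c\in\mathbb R$. Every connected biharmonic hypersurface with constant scalar curvature in $N^{n+1}(c)$ has constant mean curvature. If $c\le0$, it is minimal.*

The case $n=4$ is the main theorem of Fu [1], together with its consequences for $\mathbb S^5$, $\mathbb E^5$ and $\mathbb H^5$.

### Previous results

*Proofs by elimination.* Fu [1] invokes a separate theorem when there are at most three distinct principal curvatures. Otherwise he shows that the principal curvatures are constant on the level sets of $H$. He then derives a polynomial relation of degree ten in $H$, differentiates it, and eliminates the remaining variable.

Fu and Hong [2] extended the theorem to hypersurfaces with at most six distinct principal curvatures. The hypothesis on the scalar curvature was removed for $n=4$ by Fu, Hong and Zhan [5] when $c=0$, and by Guan, Li and Vrancken [7] when $c\neq0$. It was removed for $n=5$ in [6]. Fu, Hong, Yang and Zhan [4] treated constant scalar curvature in $N^5(c)$ assuming only the second equation of (1). All these proofs rest on lengthy eliminations that depend on the dimension or on the number of principal curvatures.

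*The compact case.* Maeta and Ou [9] proved the theorem for compact hypersurfaces of spheres, in every dimension, by integrating Bochner's formula.

*Proofs by continuation.* Wang [10] and Fu, Hong and Yang [3] recently proved that every biharmonic hypersurface is minimal when $c\le0$, with no assumption on the scalar curvature. The case $c=0$ is credited in [3] to Abraham. Their method is to continue an ODE system to its maximal interval. In the unit sphere they obtain the bound $H^2<4(n-1)/(n(n+8))$ where $\nabla H\ne0$, but they do not exclude such points. Their results therefore do not contain Fu's theorem in $\mathbb S^5$.

### What is new

The new ingredient is the monotonicity formula (8) below, whose sign does not depend on $c$. It gives a single proof for all three geometries. There is no elimination, no case analysis on the number of principal curvatures, and no study of how they vary along the level sets of $H$. Besides (1), we use only the Gauss and Codazzi equations and basic ODE theory.

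For $c>0$, the theorem also removes the restriction to six principal curvatures in [2] and the compactness assumption in [9]. To my knowledge it is new in this generality.

Several ideas are borrowed, although everything needed is proved here. The system of Lemma 1 appears in [2], and a matrix derivation like ours appears in [10, §2]. Analytic continuation of this system is the method of [3, 10]. The identities behind (9) and (10), and a logarithmic integration like that in Step 2, appear in [3, §3]. Formula (8) was suggested by the integral argument of [9], of which it is a pointwise substitute.

## 2. The equations along a gradient line

Assume that $M$ is biharmonic with constant scalar curvature $s$. Put

$$
m=n-1,\qquad \lambda=-\tfrac n2H,\qquad \kappa=n(n-1)c-s,\qquad F(x)=4x^3+(\kappa-nc)x .
$$

The Gauss equation $s=n(n-1)c+n^2H^2-|A|^2$ and (1) give

$$
\operatorname{tr}A=-2\lambda,\qquad |A|^2=4\lambda^2+\kappa,\qquad \Delta\lambda=F(\lambda),\qquad A\nabla\lambda=\lambda\nabla\lambda. \tag{2}
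$$

**Lemma 1.** *If $\nabla H\neq0$ somewhere, then the following system for real functions $k_1,\dots,k_m,w_1,\dots,w_m$ has a solution with $\lambda'>0$ on some open interval:*

$$
k_i'=(k_i-\lambda)w_i,\qquad w_i'=w_i^2+\lambda k_i+c,\qquad\text{where }\ \lambda=-\tfrac13\sum_j k_j, \tag{3}
$$

$$
\sum_j k_j^2=3\lambda^2+\kappa, \tag{4}
$$

$$
\lambda''=\lambda'\sum_j w_j+F(\lambda). \tag{5}
$$

*Proof.* Among the points where $\nabla\lambda\ne0$, choose one where $A-\lambda$ has maximal rank. We work near this point, where the rank is constant and $\ker(A-\lambda)$ is a smooth bundle. Put $T=\nabla\lambda/|\nabla\lambda|$ and $BX=-\nabla_XT$, so that $BX\perp T$. Differentiating $AT=\lambda T$ and using the Codazzi equation, we get

$$
(\nabla_TA)X=(\nabla_XA)T=X(\lambda)\,T+(A-\lambda)BX. \tag{6}
$$

Suppose $X\perp T$ were a local unit section of $\ker(A-\lambda)$. The inner product of (6) with $X$ would give $T(\lambda)=0$, which is false. Hence $A-\lambda$ has kernel $\mathbb RT$ and image $T^\perp$.

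By (6), the symmetric operator $\nabla_TA$ preserves $T^\perp$, so it also preserves $\mathbb RT$. Taking $X=T$ in (6) now gives $(A-\lambda)BT=0$, and hence $BT=0$. Thus the integral curves of $T$ are geodesics, and $T^\perp$ is parallel along them.

The operator $B$ is symmetric on $T^\perp$, because there $\langle BX,Y\rangle=-\operatorname{Hess}\lambda(X,Y)/|\nabla\lambda|$. Since $\nabla_TT=0$, the definition of curvature and the Gauss equation give, for $X\perp T$,

$$
(\nabla_TB)X-B^2X=R(X,T)T=\lambda AX+cX .
$$

Fix an integral curve of $T$ and a parallel orthonormal frame of $T^\perp$ along it. The restrictions of $A$ and $B$ to $T^\perp$ become symmetric $m\times m$ matrices satisfying

$$
A'=(A-\lambda I)B,\qquad B'=B^2+\lambda A+cI .
$$

Since $A'$ is symmetric, $A$ and $B$ commute. Choose the frame so that both are diagonal at the initial time. With $\lambda(t)$ regarded as given, this matrix system restricts to a system on pairs of diagonal matrices. By uniqueness, $A=\operatorname{diag}(k_i)$ and $B=\operatorname{diag}(w_i)$ at all nearby times.

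Finally, $\lambda'=|\nabla\lambda|>0$ and $\Delta\lambda=\operatorname{div}(|\nabla\lambda|\,T)=\lambda''-\lambda'\sum_j w_j$. Equations (3)–(5) now follow from (2). ∎

## 3. The system forces $\lambda$ to be constant

**Lemma 2.** *For every real solution of (3)–(5) on an open interval, $\lambda$ is constant.*

*Proof.* Suppose not. System (3) is an autonomous polynomial ODE on $\mathbb R^{2m}$. Extend the solution to its maximal interval $(a,b)$, where $b\le\infty$. The extension is real analytic, so (4) and (5) hold on all of $(a,b)$ by the identity theorem. Only the ODE solution is being extended, not the hypersurface.

**Step 1: a monotone quantity.** Put

$$
v=\lambda',\qquad w=\frac1m\sum_j w_j,\qquad u=v'+wv .
$$

By (5), $u=nwv+F(\lambda)$. Differentiating this and substituting $v'=u-wv$ gives

$$
u'=nwu+Qv,\qquad\text{where }\ Q=12\lambda^2+\kappa+n(w'-w^2-c). \tag{7}
$$

By (3) and the Cauchy–Schwarz inequality,

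$$
w'=\frac1m\sum_j w_j^2-\frac{3\lambda^2}m+c\ \ge\ w^2-\frac{3\lambda^2}m+c .
$$

Since $n/m\le2$, and $3\lambda^2+\kappa\ge0$ by (4), we obtain $Q\ge6\lambda^2+\kappa\ge3\lambda^2$. Combining (7) with $v'=u-wv$ yields

$$
\boxed{\ (uv^n)'=Q\,v^{n+1}+n\,u^2v^{n-1}.\ } \tag{8}
$$

As $\lambda$ is not constant, $\lambda v\ne0$ on some interval. There $Qv\neq0$, so by (7) $u$ does not vanish identically. After translating $t$, we may assume that $u(0)v(0)\ne0$. Equations (3)–(5) are invariant under the two substitutions

$$
(k_i,w_i)\mapsto(-k_i,w_i),\qquad (k_i(t),w_i(t))\mapsto(k_i(-t),-w_i(-t)).
$$

At $t=0$ these send $(u,v)$ to $(-u,-v)$ and to $(u,-v)$, respectively. So we may assume that $u(0)>0$ and $v(0)>0$.

By (8), $uv^n$ is nondecreasing as long as $v>0$. Hence $v$ cannot have a first zero in $(0,b)$, and

$$
v>0,\qquad uv^n\ge\delta:=u(0)v(0)^n>0\qquad\text{on }[0,b).
$$

In particular, $\lambda$ is increasing. From now on $t\in[0,b)$, and $C$ denotes a positive constant, independent of $t$, that may change from line to line.

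**Step 2: $\lambda$ is bounded.** Put $\varphi_i(t)=\exp\int_0^tw_i$ and $f_i=(\lambda-k_i)/\varphi_i$. By (3),

$$
(k_i^2+w_i^2+c)'=2w_i\,(k_i^2+w_i^2+c).
$$

Thus $k_i^2+w_i^2+c$ is a constant multiple of $\varphi_i^2$, and so

$$
|k_i|+|w_i|\le C(1+\varphi_i). \tag{9}
$$

Also by (3),

$$
f_i'=\lambda'/\varphi_i>0. \tag{10}
$$

Suppose that $\lambda\to\infty$ as $t\to b$. By (4), $|k_i|\le2\lambda$ for $t$ near $b$. Fix $i$. If $f_i\le0$ throughout, then $k_i\ge\lambda$. Otherwise (10) shows that, for $t$ near $b$, we have $f_i>0$ and

$$
(\log f_i)'=\frac{\lambda'}{\lambda-k_i}\ge\frac{\lambda'}{3\lambda}.
$$

Then $f_i\to\infty$, so $\varphi_i=(\lambda-k_i)/f_i=o(\lambda)$, and (9) gives $k_i=o(\lambda)$.

In both cases $\liminf_{t\to b}k_i/\lambda\ge0$. This holds for every $i$, contradicting $\sum_i k_i/\lambda=-3$. Hence $\lambda$ is bounded. So is $F(\lambda)$, and by (4) so is every $k_i$.

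**Step 3: the contradiction.** From $v'=u-wv$ and $nwv=u-F(\lambda)$ we get

$$
nv'=mu+F(\lambda)\ge m\delta\,v^{-n}-C .
$$

Thus $v'>0$ whenever $v$ is below a fixed positive threshold. It follows that $v\ge\varepsilon$ on $[0,b)$ for some $\varepsilon>0$. Since $v=\lambda'$ and $\lambda$ is bounded, $b$ is finite.

Now $w_j'\ge\lambda k_j+c\ge-C$ on a finite interval, so every $w_j$ is bounded below. Write (5) as

$$
(\log v)'=\sum_j w_j+\frac{F(\lambda)}v, \tag{11}
$$

where the last term is bounded. For each $i$ this gives $w_i\le(\log v)'+C$. Integrating, and using $b<\infty$, we obtain $\varphi_i\le Cv$. By (9) and $v\ge\varepsilon$,

$$
|w_i|\le Cv .
$$

Substituting this into (11), and using $v\ge\varepsilon$ again, gives $(\log v)'\le Cv=C\lambda'$. As $\lambda$ is bounded, so is $v$, and hence so is every $w_i$.

The solution $(k_i,w_i)$ of (3) is therefore bounded on $[0,b)$ with $b<\infty$. It extends past $b$, which contradicts maximality. ∎

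**Proof of the Theorem.** By Lemmas 1 and 2, $\nabla H=0$ everywhere, so $M$ has constant mean curvature. The first equation of (1) becomes $(|A|^2-nc)H=0$. If $H\ne0$, then $nc=|A|^2>0$. Hence $H=0$ when $c\le0$. ∎

## References

1. Y. Fu, *On biharmonic hypersurfaces with constant scalar curvatures in $\mathbb S^5$*, Proc. Amer. Math. Soc. **143** (2015), 5399–5409; arXiv:1412.7394 (with $\mathbb E^5(c)$ in the title).
2. Y. Fu and M.-C. Hong, *Biharmonic hypersurfaces with constant scalar curvature in space forms*, Pacific J. Math. **294** (2018), 329–350.
3. Y. Fu, M.-C. Hong and D. Yang, *Biharmonic hypersurfaces in space forms*, arXiv:2610.04165 (2026).
4. Y. Fu, M.-C. Hong, D. Yang and X. Zhan, *Biconservative hypersurfaces with constant scalar curvature in space forms*, Ann. Mat. Pura Appl. **204** (2025), 1269–1292.
5. Y. Fu, M.-C. Hong and X. Zhan, *On Chen's biharmonic conjecture for hypersurfaces in $\mathbb R^5$*, Adv. Math. **383** (2021), 107697.
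6. Y. Fu, M.-C. Hong and X. Zhan, *Biharmonic conjectures on hypersurfaces in a space form*, Trans. Amer. Math. Soc. **376** (2023), 8411–8445.
7. Z. Guan, H. Li and L. Vrancken, *Four dimensional biharmonic hypersurfaces in nonzero space forms have constant mean curvature*, J. Geom. Phys. **160** (2021), 103984.
8. Y.-L. Ou, *Biharmonic hypersurfaces in Riemannian manifolds*, Pacific J. Math. **248** (2010), 217–232.
9. S. Maeta and Y.-L. Ou, *Some classifications of biharmonic hypersurfaces with constant scalar curvature*, Pacific J. Math. **306** (2020), 281–290.
10. Z. Wang, *Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms*, arXiv:2610.00214 (2026).
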